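\documentclass[12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{a4wide}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem*{thmm}{Theorem}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Sym}{Sym}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}

\title[Finite and infinite skein theories]{Finite and infinite skein theories for Reshetikhin--Turaev functors}
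\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57K16, 18M15, 18M20, 16T25, 20F36}
\keywords{Skein relations, tensor ideals, ribbon fusion categories, Schur--Weyl duality, Yang--Baxter operators}

\begin{document}

\begin{abstract}
We consider the question whether the linear relations between tangles satisfied by a quantum invariant all follow from finitely many of them. We prove that they do for every object of a unitary ribbon fusion category, and more generally when the transparent objects have positive dimensions. In particular, the Witten--Reshetikhin--Turaev invariants with an arbitrary colour, the Dijkgraaf--Witten invariants and the number of colourings by a finite quandle are each determined by finitely many skein relations, with no auxiliary vertices. We also show that the answer is negative for general Yang--Baxter operators. We give an explicit one, on a space of dimension six, which satisfies a new relation on $n$ strands for every $n\geq 3$.
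\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The Jones polynomial can be defined either by a skein relation or by a solution of the Yang--Baxter equation. The second definition was soon made completely general: every object $X$ of a ribbon category gives a functor $F_X$ on the category of tangles, and hence an invariant of links \cite{RT,Tu1}. The skein relations of $X$ are the linear combinations of tangles killed by $F_X$. They form a tensor ideal, and we say that $X$ has a \emph{finite skein theory} if this ideal is finitely generated (see \cite{Arm} for skein theories viewed as tensor ideals). In this case the invariant can also be defined in the first way. It is natural to ask whether every $X$ has a finite skein theory.

This question has been studied one invariant at a time. For the vector representations of the classical quantum groups, it is answered by Schur--Weyl duality and the second fundamental theorem of invariant theory \cite{Jim,LZ}. Beyond these cases, even the weaker problem of evaluating all links with finitely many relations is delicate. For the Links--Gould invariant, it is solved by the work of Ishii \cite{Ish}, of Marin and Wagner \cite{MW}, and of Garoufalidis, Harper, Kashaev, Kohli, Song and Tahar \cite{GHKKST}.

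More is known if tangles are replaced by graphs. There are the web presentations of \cite{CKM,Kup}, and the closest general result is the theorem of Kodiyalam and Tupurani \cite{KT} that subfactor planar algebras of finite depth are finitely presented. However, these presentations involve vertices which are usually not linear combinations of tangles, and a finite presentation has no reason to be inherited by a subcategory. We know of no earlier theorem on tangles covering all unitary fusion categories, or even all finite groups. We also know of no earlier example of a Yang--Baxter operator without a finite skein theory.

\vskip .2cm
Our first aim is to give a positive answer for the categories used in unitary topological field theories. The following statement is contained in Theorem~\ref{thm:finite}.

\begin{thmm}
Every object of a unitary ribbon fusion category has a finite skein theory.
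\end{thmm}

Here unitarity can be weakened. All we use is that, in the fusion category generated by $X$, the simple objects which braid trivially with everything have positive dimensions. The difficulty is that tangles see only a part of a fusion category, and that this part is not itself finite. We show that its infinite part is symmetric. More precisely, finitely many relations convert any tangle into a network of tensors for a group $GL_N$. Classical Schur--Weyl duality and the Hilbert basis theorem then take care of the relations between these networks.

\vskip .2cm
Our second aim is to show that the general question has a negative answer. Let $A_{ij}$ be the usual generators of the pure braid group. We obtain the following in Theorem~\ref{thm:infinite}.

\begin{thmm}
There is an enhanced Yang--Baxter operator on $\CC^6$ such that, for every $n\geq 3$, the relation
\[
(A_{12}-1)(A_{23}-1)\cdots(A_{n-1,n}-1)(A_{1n}-1)=0
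\]
holds and does not follow from the skein relations with fewer than $2n$ endpoints.
\end{thmm}

In particular, the quotients of the braid group algebras defined by this operator cannot be presented by relations on a bounded number of strands, unlike the Hecke and Birman--Murakami--Wenzl algebras. The relation holds because a certain supertrace is zero. To prove that it is new, we change the colour of one strand, in a way which does not depend on the chosen strand. This is close in spirit to the modified traces of Geer, Patureau-Mirand and Turaev \cite{GPT}. We deduce that every Yang--Baxter operator is a direct summand of one which needs infinitely many braid relations.

\vskip .2cm
Let us state the limits of these results. The first theorem is an existence result and gives no bound on the number of relations. The second one concerns braids and tangles, and the link invariant of our operator only counts components. We do not decide whether finitely many relations always suffice, for an arbitrary Yang--Baxter operator, to evaluate the closed links.

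\section{Categorical preliminaries}
\label{sec:prelim}

All categories and functors are $\CC$-linear, and monoidal categories are taken to be strict. We refer to \cite{Tu2} for ribbon categories. The braiding is denoted by $c$, the twist by $\theta$ and the unit object by $\one$.

\subsection{Skein relations}

Let $\cT$ be the ribbon category whose objects are the words in the letters $+$ and $-$, and whose morphisms are the linear combinations of isotopy classes of framed oriented tangles. Every tangle is a composition of morphisms $1\otimes g\otimes 1$, where $g$ is an oriented crossing, cup or cap. We call these finitely many $g$ the \emph{elementary tangles}. For an object $X$ of a ribbon category $\cC$, we have the Reshetikhin--Turaev functor
\[
F_X\ :\ \cT\to\cC\,,\qquad +\mapsto X\,,\quad -\mapsto X^*\ .
\]

A \emph{tensor ideal} is a family of subspaces of the morphism spaces which is stable under composition and tensor product, on both sides, with arbitrary morphisms. Using cups and caps, one can move a tensor factor from the source of a morphism to its target, and back. We call this \emph{bending}. It does not change the tensor ideal generated by the morphism.

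\begin{defn}
A \emph{skein relation} of $X$ is a morphism in the tensor ideal $\ker F_X$. We say that $X$ has a \emph{finite skein theory} if $\ker F_X$ is generated, as a tensor ideal, by finitely many morphisms.
\end{defn}

\subsection{Lifting finitely many identities}

For a tensor ideal $I$ of $\cT$, let $\cT_I$ be the category obtained from $\cT/I$ by adjoining direct sums and images of idempotents. An object of $\cT_I$ is a finite list of words together with an idempotent matrix with entries in $\cT/I$, and morphisms are matrices compatible with the idempotents. This is a ribbon category containing $\cT/I$ as a full subcategory.

We fix $X$ and we set $\cP=\cT_{\ker F_X}$. For $I\subset\ker F_X$, there is a natural ribbon functor $\cT_I\to\cP$.

\begin{lem}~\label{lem:lift}
\begin{enumerate}[label=(\roman*)]
\item Suppose given finitely many objects of $\cP$, finitely many morphisms between tensor products of these objects and of words, and finitely many identities between them, which may involve the ribbon structure. There is a finitely generated tensor ideal $I\subset\ker F_X$ such that these objects and morphisms have lifts to $\cT_I$ satisfying the same identities.
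\item Let $I\subset \ker F_X$ be finitely generated and let $h$ be a morphism of $\cT_I$ which vanishes in $\cP$. Then $h$ vanishes in $\cT_{I'}$ for some finitely generated $I'$ with $I\subset I'\subset\ker F_X$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Choose preimages in $\cT$ of the entries of all the matrices involved. We require that some matrices be idempotent, that the others be compatible with them, and that the given identities hold. This amounts to finitely many equations in $\cT$, all true modulo $\ker F_X$. We let $I$ be generated by the differences of their two sides.

(ii) We add to the generators of $I$ some preimages in $\cT$ of the entries of $h$.
\end{proof}

\subsection{Networks and Schur--Weyl duality}

Let $\cD$ be a ribbon category with direct sums and images of idempotents. We do not assume that its morphism spaces are finite-dimensional. Let $E_1,\dots,E_r$ be objects of $\cD$ whose direct sum $E$ satisfies, for some integer $N\geq0$,
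\begin{equation}\label{eq:GL}
c_{E,E}^2=1\,,\qquad \theta_E=1\,,\qquad \dim E=N\,,\qquad \Lambda^{N+1}E=0\ .
\end{equation}
The first condition gives an action of the symmetric group $\mathfrak{S}_k$ on $E^{\otimes k}$, and $\Lambda^kE$ denotes the image of the antisymmetrizer.

Let $g_1,\dots,g_m$ be morphisms between tensor products of the objects $E_i$. A \emph{network} is a morphism obtained from the $g_j$ and from identities by compositions, tensor products and linear combinations. The proof of the next statement uses the classical translation of networks into covariants of $GL_N$, for which see \cite{DM,Pro}.

\begin{prop}\label{prop:networks}
For any tensor ideal $\cK$ of $\cD$, there is a morphism $h\in\cK$ such that every network belonging to $\cK$ lies in the tensor ideal generated by $h$.
\end{prop}

\begin{proof}
A tensor product of objects $E_i$ is a summand of a tensor power of $E$. We extend all morphisms by zero, which does not change the ideals they generate, and we add the projectors $E\to E_i\to E$ to the list of the $g_j$. So we can assume that $r=1$.

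Let $G=GL_N(\CC)$. By the first three conditions in \eqref{eq:GL}, the functor $F_E$ factors through the oriented Brauer category with loop value $N$. Up to bending, the non-zero morphism spaces of this category are the group algebras $\CC\mathfrak{S}_k$. Schur--Weyl duality says that the map $\CC\mathfrak{S}_k\to\End_G((\CC^N)^{\otimes k})$ is surjective, and that its kernel is zero for $k\leq N$ and generated by the antisymmetrizer on $N+1$ letters for $k>N$. Moreover, every finite-dimensional rational $G$-module is a summand of a direct sum of mixed tensor powers of $\CC^N$ (see \cite{GW}). The last condition in \eqref{eq:GL} thus gives a braided monoidal functor
\[
\Gamma\ :\ \Rep(G)\to\cD\,,\qquad \Gamma(\CC^N)=E\ .
\]

After bending, each $g_j$ becomes a morphism $\bar g_j\colon\Gamma(U_j)\to\one$, where $U_j$ is a mixed tensor power. Let $U=\bigoplus_j U_j$ and let $\bar g\colon\Gamma(U)\to\one$ have components $\bar g_j$. By naturality of the braiding, $\bar g^{\otimes k}$ is invariant under $\mathfrak{S}_k$, so it comes from a morphism $\bar g^{(k)}\colon\Gamma(\Sym^kU)\to\one$. For $M\in\Rep(G)$ and a $G$-map $\varphi\colon M\to\Sym(U)$ with homogeneous components $\varphi_k$, we set
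\[
\langle\varphi\rangle=\sum_k \bar g^{(k)}\circ\Gamma(\varphi_k)\ :\ \Gamma(M)\to\one\ .
\]
Denote by $\varphi\cdot\varphi'\colon M\otimes M'\to\Sym(U)$ the product of two such maps. For any $G$-map $\psi$ with target $M$, we have
\begin{equation}\label{eq:bracket}
\langle\varphi\circ\psi\rangle=\langle\varphi\rangle\circ\Gamma(\psi)
\qquad\text{and}\qquad
\langle\varphi\cdot\varphi'\rangle=\langle\varphi\rangle\otimes\langle\varphi'\rangle\ .
\end{equation}
Every network, once bent so that its target is $\one$, is of the form $\langle\varphi\rangle$. Indeed, sliding all the boxes of a diagram to the top writes it as $(\bar g_{j_1}\otimes\dots\otimes\bar g_{j_k})\circ\Gamma(\beta)$, where $\beta$ is an oriented Brauer diagram.

Consider the ideal of $\Sym(U)$ generated by the images of all the maps $\varphi$ such that $\langle\varphi\rangle\in\cK$. By the Hilbert basis theorem, finitely many of these maps suffice to generate it. Let $\varphi^0\colon M_0\to\Sym(U)$ be their direct sum, and set $h=\langle\varphi^0\rangle\in\cK$.

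Now let $\varphi\colon M\to\Sym(U)$ satisfy $\langle\varphi\rangle\in\cK$. For $k$ large, the image of $\varphi$ is contained in the image of $\jmath\cdot\varphi^0$, where $\jmath$ is the inclusion of $\Sym^{\leq k}U$ in $\Sym(U)$. Since $G$-modules are completely reducible, we have $\varphi=(\jmath\cdot\varphi^0)\circ\psi$ for some $G$-map $\psi$. From \eqref{eq:bracket} we get $\langle\varphi\rangle=(\langle\jmath\rangle\otimes h)\circ\Gamma(\psi)$, which is in the tensor ideal generated by $h$.
\end{proof}

\section{Ribbon fusion categories and finite skein theories}
\label{sec:fusion}

Throughout this section, $X$ is an object of a ribbon fusion category $\cC$ over $\CC$. After replacing $\cC$ by a fusion subcategory, we assume that $X$ generates $\cC$, that is, every simple object occurs in a tensor product of copies of $X$ and $X^*$. An object $Y$ is \emph{transparent} if $c_{W,Y}c_{Y,W}=1$ for all $W\in\cC$. We make the following assumption:
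\begin{equation}\tag{P}\label{eq:P}
\text{every simple transparent object of $\cC$ has a positive dimension.}
\end{equation}

The functor $F_X$ induces a faithful ribbon functor $\cP\to\cC$, by which we see objects and morphisms of $\cP$ inside $\cC$. This functor is not full, so we have to check that the morphisms we use belong to $\cP$.

\subsection{Transparent objects}

Let $\Irr$ be the set of classes of simple objects of $\cC$, and let $d_y\neq0$ be the dimension of $y\in\Irr$. The number $D=\sum_yd_y^2$ is non-zero \cite[Theorem 2.3]{ENO}. We denote by $W_{\mathrm{tr}}$ the sum of the transparent simple subobjects of $W$.

For two objects $U$ and $W$, a meridian coloured by $U$ around a strand coloured by $W$ defines an endomorphism $m_U(W)$ of $W$, namely the partial trace over $U$ of $c_{U,W}c_{W,U}$. It is natural in $W$, and we denote by $\widehat U(y)$ the scalar by which it acts on $y\in\Irr$. We use the following standard facts \cite{Bru,Mug}. The map $U\mapsto\widehat U$ is a ring morphism from the Grothendieck ring of $\cC$ to the ring of functions on $\Irr$, and we have
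\begin{align}
d_y\,\widehat x(y)&=d_x\,\widehat y(x) &&\text{for }x,y\in\Irr\,,\label{eq:sym}\\
\sum_{y\in\Irr}d_y^2\,\widehat U(y)&=D\dim U_{\mathrm{tr}} &&\text{for }U\in\cC\ .\label{eq:kill}
\end{align}
The first formula is the symmetry of the Hopf link, and the second one is the killing property of the Kirby colour.

\begin{lem}\label{lem:transparent}
For $W\in\cP$, the canonical projector of $W$ onto $W_{\mathrm{tr}}$ belongs to $\cP$.
\end{lem}

\begin{proof}
We first note that
\begin{equation}\label{eq:nonzero}
\widehat U\neq0\qquad\text{for every non-zero object $U$ of $\cC$.}
\end{equation}
Indeed, $(U\otimes U^*)_{\mathrm{tr}}$ contains $\one$, so its dimension is positive by \eqref{eq:P}. Thus $\widehat U\,\widehat{U^*}\neq0$ by \eqref{eq:kill}.

Let $B$ be the span of the functions $\widehat U$ for $U\in\cP$. It is a unital algebra of functions on $\Irr$, so it has a basis consisting of the characteristic functions of a partition $\Irr=C_1\sqcup\dots\sqcup C_r$. We choose the numbering so that $\one\in C_1$. For $W\in\cP$, write $W=W_1\oplus\dots\oplus W_r$ in $\cC$, where the simple constituents of $W_i$ are in $C_i$. The projector onto $W_i$ is a linear combination of morphisms $m_U(W)$ with $U\in\cP$. So it belongs to $\cP$, and $W_i$ is an object of $\cP$. We are going to show that $W_1=W_{\mathrm{tr}}$.

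Let $B_i\subset B$ be the span of the functions $\widehat{W_i}$ for $W\in\cP$. Since $X$ generates $\cC$, it follows from \eqref{eq:nonzero} that $B_i\neq0$. For $x\in\Irr$, let $\chi_x$ be the character $U\mapsto\widehat U(x)$ of the Grothendieck ring. By \eqref{eq:sym}, multiplication by the function $y\mapsto d_y$ sends $B_i$ into the span of the characters $\chi_x$ with $x\in C_i$. Characters coming from different parts are different, by definition of the partition, and distinct characters are linearly independent. So the sum of the $B_i$ is direct. As $\dim B=r$, each $B_i$ is one-dimensional. In particular $B_1$, which contains $\widehat\one$, consists of the constant functions.

If $y\in\Irr$ is transparent then $\chi_y=\chi_{\one}$, so $y\in C_1$. Therefore $W_1=W_{\mathrm{tr}}\oplus W'$ in $\cC$, with $W'_{\mathrm{tr}}=0$. The functions $\widehat{W_1}$ and $\widehat{W_{\mathrm{tr}}}$ are constant, hence so is $\widehat{W'}$. This constant is zero by \eqref{eq:kill}, and then $W'=0$ by \eqref{eq:nonzero}.
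\end{proof}

We say that an object is \emph{bosonic} if it is transparent and its twist is the identity. Bosonic objects are stable under direct sums, summands, tensor products and duals. Let $e_W$ be the canonical projector of $W$ onto its largest bosonic subobject. It is natural in $W$.

\begin{lem}~\label{lem:boson}
\begin{enumerate}[label=(\roman*)]
\item For $W\in\cP$, the projector $e_W$ belongs to $\cP$.
\item Every bosonic object $E$ satisfies \eqref{eq:GL} for some integer $N\geq0$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) If $y$ is simple and transparent, the twist of $y\otimes y^*$ is the scalar $\theta_y^2$. Since $y\otimes y^*$ contains $\one$, we have $\theta_y=\pm1$. So $e_W$ is the product of $\frac12(1+\theta_W)$ with the projector of Lemma~\ref{lem:transparent}.

(ii) This is an argument of Deligne \cite[\S7]{Del}. The objects $\Lambda^kE$ are bosonic, of dimensions $\binom{\dim E}{k}$. By \eqref{eq:P}, these numbers are all non-negative, which forces $N=\dim E$ to be a non-negative integer. Then $\Lambda^{N+1}E$ has dimension $0$, so it is zero by \eqref{eq:P} again.
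\end{proof}

\subsection{Converting strands into bosonic strands}

We now omit the symbol $\otimes$ between objects. We fix an object $Z$ of $\cP$ which is a direct sum of words, one of them being the empty word, and which contains every simple object of $\cC$.

For $W\in\cP$, let $[W]\in\cP$ be the image of $e_{Z^*W}$. It is a bosonic object, which plays the role of an internal Hom in the sense of \cite{Ost}. The inclusion of $[W]$ in $Z^*W$, followed by the evaluation $ZZ^*\to\one$, gives a morphism
\[
p_W\ :\ Z[W]\to W\ .
\]

\begin{lem}\label{lem:internal}
Let $W\in\cP$.
\begin{enumerate}[label=(\roman*)]
\item For bosonic objects $Y,Y'\in\cP$, the following map is bijective:
\[
\Hom_{\cP}(Y,[W]Y')\to\Hom_{\cP}(ZY,WY')\,,\qquad f\mapsto(p_W\otimes1_{Y'})(1_Z\otimes f)\ .
\]
\item The morphism $p_W$ has a right inverse in $\cP$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) After bending, the map is the inclusion of $\Hom_{\cP}(YY'^*,[W])$ in $\Hom_{\cP}(YY'^*,Z^*W)$. It is surjective because $YY'^*$ is bosonic and $e$ is natural.

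(ii) Let $s\colon W\to ZZ^*W\to Z[W]$ be the coevaluation followed by the projection. Then $p_Ws$ is the partial trace of $e_{Z^*W}$ over $Z^*$. This partial trace is defined for all $W\in\cC$ and is natural in $W$. On $y\in\Irr$, it is the dimension of the bosonic part of $Z^*y$, divided by $d_y$. This is non-zero by \eqref{eq:P}, because $Z^*y$ contains $\one$. So $p_Ws$ is invertible in the finite-dimensional algebra $\End_{\cC}(W)$. Its inverse is a polynomial in $p_Ws$ and therefore belongs to $\cP$.
\end{proof}

We add a third letter $0$ to our alphabet, and we set $X_+=X$, $X_-=X^*$ and $X_0=\one$. For each letter $\epsilon$, let $E_\epsilon=[X_\epsilon Z]$. Lemma~\ref{lem:internal} provides morphisms
\begin{equation}\label{eq:pi}
p_\epsilon\ :\ ZE_\epsilon\to X_\epsilon Z\,,\qquad i_\epsilon\ :\ X_\epsilon Z\to ZE_\epsilon\,,\qquad\text{with}\quad p_\epsilon i_\epsilon=1\ .
\end{equation}
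In pictures, a strand becomes bosonic when $Z$ is moved across it. For a word $a$ in the three letters, let $X_a$ and $E_a$ be the corresponding tensor products. We define $p_a\colon ZE_a\to X_aZ$ and $i_a\colon X_aZ\to ZE_a$ by $p_\emptyset=i_\emptyset=1_Z$ and
\begin{equation}\label{eq:words}
p_{ab}=(1_{X_a}\otimes p_b)(p_a\otimes1_{E_b})\,,\qquad
i_{ab}=(i_a\otimes1_{E_b})(1_{X_a}\otimes i_b)\ .
\end{equation}
It follows from \eqref{eq:pi} that $p_ai_a=1$.

\begin{lem}\label{lem:data}
The category $\cP$ contains:
\begin{enumerate}[label=(\roman*)]
\item for each elementary tangle $g\colon X_a\to X_b$ and each letter $\epsilon$, a morphism $g_\epsilon\colon E_{a\epsilon}\to E_{b\epsilon}$ such that
\begin{equation}\label{eq:A}
(g\otimes1_{X_\epsilon Z})\,p_{a\epsilon}=p_{b\epsilon}\,(1_Z\otimes g_\epsilon)\,;
\end{equation}
\item a morphism $\iota\colon\one\to E_0$ such that
\begin{equation}\label{eq:B}
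p_0\,(1_Z\otimes\iota)=1_Z\,;
\end{equation}
\item for $\epsilon=\pm$, a morphism $\delta_\epsilon\colon E_\epsilon E_0\to E_0E_\epsilon$ such that
\begin{equation}\label{eq:C}
i_\epsilon\,p_{\epsilon0}=(p_0\otimes1_{E_\epsilon})(1_Z\otimes\delta_\epsilon)\ .
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
The last two items are cases of Lemma~\ref{lem:internal}(i) with $W=Z$. For the first one, let $\phi$ be the left hand side of \eqref{eq:A}. The word $b\epsilon$ is not empty, so we can write it as $\epsilon'b'$ where $\epsilon'$ is a letter. Applying Lemma~\ref{lem:internal}(i) to
\[
(1_{X_{\epsilon'}}\otimes i_{b'})\,\phi\ :\ ZE_{a\epsilon}\to X_{\epsilon'}ZE_{b'}\,,
\]
we write this morphism as $(p_{\epsilon'}\otimes1_{E_{b'}})(1_Z\otimes g_\epsilon)$. Composing with $1_{X_{\epsilon'}}\otimes p_{b'}$ gives \eqref{eq:A}.
\end{proof}

\subsection{The finiteness theorem}

We can now prove our first main result.

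\begin{thm}\label{thm:finite}
Let $X$ be an object of a ribbon fusion category over $\CC$. If the fusion subcategory generated by $X$ satisfies \eqref{eq:P}, then $X$ has a finite skein theory.
\end{thm}

\begin{proof}
We first choose the relations. By Lemma~\ref{lem:boson}, the object $E=E_+\oplus E_-\oplus E_0$ satisfies \eqref{eq:GL} in $\cC$, hence in $\cP$. By Lemma~\ref{lem:lift}(i), there is a finitely generated ideal $I\subset\ker F_X$ such that the objects $E_\epsilon$ and the morphisms $p_\epsilon$, $i_\epsilon$, $g_\epsilon$, $\iota$, $\delta_\epsilon$ have lifts to $\cD=\cT_I$ satisfying \eqref{eq:GL}, \eqref{eq:pi}, \eqref{eq:A}, \eqref{eq:B} and \eqref{eq:C}. The words and the object $Z$ are lifted by themselves. We keep the same names for the lifts, and we define $p_a$ and $i_a$ in $\cD$ by \eqref{eq:words}.

We consider the networks built from $g_\epsilon$, $\iota$ and $\delta_\epsilon$. Let $\cK$ be the kernel of $\cD\to\cP$, and let $h\in\cK$ be given by Proposition~\ref{prop:networks}. By Lemma~\ref{lem:lift}(ii), there is a finitely generated ideal $I'$, with $I\subset I'\subset\ker F_X$, such that $h$ vanishes in $\cT_{I'}$. Thus every network which vanishes in $\cP$ already vanishes in $\cT_{I'}$. We claim that $I'=\ker F_X$.

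\vskip .1cm
We now convert tangles into networks, working in $\cD$. For an elementary tangle $g\colon X_a\to X_b$, a letter $\epsilon$ and any words $a',a''$, Formulas \eqref{eq:words} and \eqref{eq:A} give
\begin{equation}\label{eq:layer}
(1_{X_{a'}}\otimes g\otimes1_{X_{\epsilon a''}Z})\,p_{a'a\epsilon a''}
=p_{a'b\epsilon a''}\,(1_{ZE_{a'}}\otimes g_\epsilon\otimes1_{E_{a''}})\ .
\end{equation}
Let $f\colon\one\to X_a$ be a morphism of $\cT$, where $a$ is now any word in $+$ and $-$. We write each tangle in $f$ as a composition of layers $1\otimes g\otimes1$, and we append the letter $0$ to all the words which occur. This does not change the objects $X_a$, and each $g$ now has a letter on its right. So we can apply \eqref{eq:layer} to the layers one after the other. Together with \eqref{eq:B}, this produces a network $f'\colon\one\to E_aE_0$ such that
\begin{equation}\label{eq:convert}
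f\otimes1_Z=p_{a0}\,(1_Z\otimes f')\ .
\end{equation}

Next we define networks $\delta_a\colon E_aE_0\to E_0E_a$ by $\delta_\emptyset=1$ and $\delta_{\epsilon b}=(\delta_\epsilon\otimes1_{E_b})(1_{E_\epsilon}\otimes\delta_b)$. They satisfy
\begin{equation}\label{eq:sweep}
i_a\,p_{a0}=(p_0\otimes1_{E_a})(1_Z\otimes\delta_a)\ .
\end{equation}
This is clear for the empty word. If it holds for $b$, then
\begin{align*}
i_{\epsilon b}\,p_{\epsilon b0}
&=(i_\epsilon\otimes1_{E_b})(1_{X_\epsilon}\otimes i_bp_{b0})(p_\epsilon\otimes1_{E_{b0}})\\
&=(i_\epsilon p_{\epsilon0}\otimes1_{E_b})(1_{ZE_\epsilon}\otimes\delta_b)\,,
\end{align*}
and \eqref{eq:C} shows that it holds for $\epsilon b$. Combining \eqref{eq:convert} and \eqref{eq:sweep}, we see that the network $\nu=\delta_af'$ satisfies
\begin{equation}\label{eq:normal}
i_a\,(f\otimes1_Z)=(p_0\otimes1_{E_a})(1_Z\otimes\nu)\ .
\end{equation}

\vskip .1cm
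Finally, assume that $F_X(f)=0$. Then the right hand side of \eqref{eq:normal} vanishes in $\cP$. By the injectivity in Lemma~\ref{lem:internal}(i), the network $\nu$ vanishes in $\cP$, and therefore in $\cT_{I'}$. Composing \eqref{eq:normal} with $p_a$, we find that $f\otimes1_Z=0$ in $\cT_{I'}$. Since the empty word is a summand of $Z$, this means that $f\in I'$. Every morphism of $\cT$ can be bent so that its source is $\one$, so the claim is proved.
\end{proof}

\begin{rem}
The category $\cP$ is infinite even in the simplest cases. If $\cC$ is the category of vector spaces and $X=\CC^N$, then $\cP$ is $\Rep(GL_N)$. This is why the finiteness of $\cC$ is not enough, and why Proposition~\ref{prop:networks} is needed.
\end{rem}

\subsubsection{Consequences}

Let $J_X(L)\in\CC$ be the value of $F_X$ on a framed oriented link $L$. We say that a function on links \emph{satisfies} a relation $\sum_j\lambda_jT_j$ if it vanishes on $\sum_j\lambda_jL_j$ whenever the links $L_j$ agree outside a box in which they are the tangles $T_j$.

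\begin{cor}\label{cor:links}
Under the assumption of Theorem~\ref{thm:finite}, there are finitely many skein relations such that $J_X$ is the only invariant of framed oriented links which satisfies them and takes the value $1$ on the empty link.
\end{cor}

\begin{proof}
An invariant satisfying a set of generators of $\ker F_X$ vanishes on every linear combination of links in $\ker F_X$, and $L-J_X(L)\,\emptyset$ is such a combination.
\end{proof}

\begin{ex}
In a unitary ribbon fusion category all dimensions are positive, so the theorem applies to every object. This includes the categories obtained from quantum groups at any positive integer level \cite{Wen}, and thus the Witten--Reshetikhin--Turaev invariants of tangles for every simple Lie algebra and every colour. Without unitarity, the theorem applies for instance to any object which generates a modular category, since $\one$ is then the only simple transparent object.
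\end{ex}

\begin{ex}
For a finite group $G$ and a $3$-cocycle $\omega$, the Drinfeld centre of $\mathrm{Vec}_G^\omega$ has positive dimensions. This covers the Dijkgraaf--Witten invariants of links.

In particular, let $(Q,\triangleright)$ be a finite quandle and let $G$ be the group generated by the permutations $x\triangleright-$. The space $\CC Q$ is an object of the centre of $\mathrm{Vec}_G$, with braiding $x\otimes y\mapsto(x\triangleright y)\otimes x$, and its link invariant is the number of $Q$-colourings. This number is therefore determined by finitely many linear skein relations. Taking for $Q$ a finite group with the conjugation, the same is true for the number of morphisms from the group of a link to this finite group.
\end{ex}

\section{A Yang--Baxter operator with no finite skein theory}
\label{sec:infinite}

The proof of Proposition~\ref{prop:networks} uses complete reducibility, which fails for general linear supergroups. In this section we use super vector spaces to construct a counterexample. We denote by $\tau$ the signed flip, and tensor products of superalgebras and of supermodules follow the sign rule.

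\subsection{Construction of the operator}

Let $H$ be the free supercommutative algebra on two even generators $u,v$ and two odd generators $\xi,\eta$, all of degree $1$. It is a Hopf superalgebra in which the generators are primitive. We write $x_a$ for the element $x$ placed in the $a$-th factor of a tensor product, and we define the even elements
\[
t_{ab}=u_av_b-\xi_a\eta_b\,,
\]
where $a=b$ is allowed. They commute with each other.

Consider the category of finite-dimensional $H$-supermodules on which $u$ and $v$ are nilpotent, with even morphisms. We have $(\Delta\otimes1)(t_{12})=t_{13}+t_{23}$ and $(1\otimes\Delta)(t_{12})=t_{12}+t_{13}$. Since $H$ is supercommutative and supercocommutative, it follows that
\[
c=\tau\circ\exp(t_{12})
\]
is a braiding. We use the cups and caps of super vector spaces, so that traces are supertraces. The left and right partial supertraces of $c$ are both equal to $\exp(uv-\xi\eta)$. So we have a ribbon category, whose twist is given by this element.

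We need the following two quotient algebras of $H$, seen as $H$-modules:
\begin{align*}
V&=H/(u^2,\,v^2,\,u\xi,\,u\eta,\,v\xi,\,v\eta,\,uv-\xi\eta)\,,\\
V'&=H/(u^2,\,v^2,\,\xi,\,\eta)\ .
\end{align*}
In both of them we set $w=uv$. The module $V$ has basis $1,u,v,\xi,\eta,w$ and superdimension $2$, and $V'$ has basis $1,u,v,w$.

\begin{lem}\label{lem:cycles}
In a tensor product of algebras equal to $V$ or $V'$, we have:
\begin{enumerate}[label=(\roman*)]
\item $t_{ab}t_{a'b'}=0$ if $a=a'$ or $b=b'$;
\item for distinct indices $a_1,\dots,a_k$, with $k\geq1$, such that the factors $a_2,\dots,a_k$ are equal to $V$,
\[
t_{a_1a_2}t_{a_2a_3}\cdots t_{a_ka_1}=
\begin{cases}
0&\text{if the factor $a_1$ is $V$,}\\
w_{a_1}\cdots w_{a_k}&\text{if the factor $a_1$ is $V'$.}
\end{cases}
\]
\end{enumerate}
\end{lem}

\begin{proof}
The first item holds because, in $V$ and in $V'$, any product of two elements of $\{u,\xi\}$, or of two elements of $\{v,\eta\}$, is zero.

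For the second item, suppose that the factor $b$ is $V$ and that $b\neq a,a'$. Using $v\xi=\eta u=0$ and $vu=-\eta\xi=w$, we find
\[
t_{ab}t_{ba'}=u_av_bu_bv_{a'}+\xi_a\eta_b\xi_b\eta_{a'}=w_b\,t_{aa'}\ .
\]
So the product is $w_{a_2}\cdots w_{a_k}t_{a_1a_1}$. It remains to note that $uv-\xi\eta$ is equal to $0$ in $V$ and to $w$ in $V'$.
\end{proof}

In particular $t_{12}^2=0$ on $V\otimes V$, and the braiding of $V$ is
\begin{equation}\label{eq:R}
R=\tau\circ(1+u\otimes v-\xi\otimes\eta)\ .
\end{equation}
Forgetting the parity is a monoidal functor. So $R$ is an ordinary invertible solution of the braid relation on $\CC^6\otimes\CC^6$, with integer entries. The twist of $V$ is trivial, and the parity operator is an enhancement of $R$ in the sense of \cite{Tu1}.

\subsection{Coloured tangles}

Let $T$ be a tangle from the word $+^n$ to itself, with $k(T)$ closed components. Its $n$ open components go from the bottom to the top, and we number them by their bottom endpoints. For two components $a,b$ in a diagram of $T$, let $\ell_{ab}$ be the sum of the signs of the crossings where $a$ passes over $b$. These numbers are invariants of framed tangles. For a pure braid and $a\neq b$, they are the linking numbers.

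We colour each open component by $V$ or $V'$ and each closed component by $V$. We denote by $F$ the Reshetikhin--Turaev functor on coloured tangles.

\begin{lem}\label{lem:formula}
Let $\tau_T$ be the signed permutation of tensor factors defined by the open components. We have
\[
F(T)=2^{k(T)}\ \tau_T\circ\prod_{a,b=1}^n(1+\ell_{ab}t_{ab})\ .
\]
\end{lem}

\begin{proof}
Draw $T$ with all crossings pointing upwards. A crossing of sign $\pm$ where $a$ passes over $b$ is sent to a flip composed with $\exp(\pm t_{ab})$. The flips, cups and caps are those of super vector spaces, so the elements of $H$ can be slid along the strands and collected at one point of each component. Their order is irrelevant since $H$ is supercommutative. We obtain the product of the $\exp(\ell_{ab}t_{ab})$ over all pairs of components, and we have to take the supertrace on each closed component. On $V$, the supertrace of $1$ is $2$, and the supertrace of a homogeneous element of positive degree is $0$. Finally, $t_{ab}^2=0$ by Lemma~\ref{lem:cycles}.
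\end{proof}

For $n\geq3$, we define a linear form $\Phi$ on $\End_{\cT}(+^n)$ by
\[
\Phi(T)=2^{k(T)}\sum_{\pi}\ \prod_{a=1}^n\ell_{a,\pi(a)}\,,
\]
the sum being over the cycles $\pi$ of length $n$ in $\mathfrak{S}_n$. For $1\leq s\leq n$, let $T^{(s)}$ be the tangle $T$ with the component $s$ coloured by $V'$ and all other components coloured by $V$. The point of the next lemma is that the result does not depend on $s$.

\begin{lem}\label{lem:special}
For every $s$, the coefficient of $w\otimes\dots\otimes w$ in $F(T^{(s)})(1\otimes\dots\otimes1)$ is $\Phi(T)$.
\end{lem}

\begin{proof}
We expand the product in Lemma~\ref{lem:formula}. Since $w$ is even, $\tau_T$ has no effect on the coefficient. For degree reasons, only products of exactly $n$ elements $t_{ab}$ contribute. By Lemma~\ref{lem:cycles}(i), such a product is zero unless it is $\prod_at_{a,\pi(a)}$ for a permutation $\pi$. By Lemma~\ref{lem:cycles}(ii), it is zero if $\pi$ has a cycle which does not contain $s$, and it is $w_1\cdots w_n$ if $\pi$ has a single cycle.
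\end{proof}

\begin{prop}\label{prop:vanish}
Let $I_{<n}$ be the tensor ideal generated by all the skein relations of $V$ with fewer than $2n$ endpoints. Then $\Phi$ vanishes on $I_{<n}\cap\End_{\cT}(+^n)$.
\end{prop}

\begin{proof}
This space is spanned by elements
\[
z=T'\circ(1\otimes f\otimes1)\circ T''\,,
\]
where $T',T''$ are tangles and $f$ is a skein relation with $2m<2n$ endpoints. We see $z$ as a tangle with a box containing $f$. Exactly $m$ endpoints of the box are oriented inwards.

Follow the $n$ strands starting at the bottom of $z$. Each of them either reaches the top without meeting the box, or arrives at an inward endpoint of the box, and different strands arrive at different endpoints. As $m<n$, some strand $s$ does not meet the box. It is then a common component of all the tangles occurring in $z$. Colouring it by $V'$ and everything else by $V$, we get
\[
F(z^{(s)})=F(T')\circ(1\otimes F_V(f)\otimes1)\circ F(T'')=0\,,
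\]
where $T'$ and $T''$ carry the induced colours. By Lemma~\ref{lem:special}, we conclude that $\Phi(z)=0$.
\end{proof}

\subsection{The polygon relations}

Let $\cB_n$ be the braid group with generators $\sigma_1,\dots,\sigma_{n-1}$. For $i<j$, we set $A_{ij}=\sigma_{j-1}\cdots\sigma_{i+1}\sigma_i^2\sigma_{i+1}^{-1}\cdots\sigma_{j-1}^{-1}$. For $n\geq3$, we define
\[
\gamma_n=(A_{12}-1)(A_{23}-1)\cdots(A_{n-1,n}-1)(A_{1n}-1)\ \in\CC\cB_n\ .
\]
Its factors correspond to the edges of a polygon with $n$ vertices.

\begin{thm}\label{thm:infinite}
Let $n\geq3$ and let $R$ be the operator \eqref{eq:R}.
\begin{enumerate}[label=(\roman*)]
\item The element $\gamma_n$ is a skein relation of $V$ which does not belong to $I_{<n}$. Consequently, $V$ has no finite skein theory.
\item The kernel of the representation $\CC\cB_n\to\End(V^{\otimes n})$ defined by $R$ is not generated, as a two-sided ideal, by the kernel of the representation of $\CC\cB_{n-1}$.
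\end{enumerate}
\end{thm}

\begin{proof}
(i) For the braid $A_{ij}$, we have $\ell_{ij}=\ell_{ji}=1$ and the other $\ell_{ab}$ are zero. Lemmas~\ref{lem:formula} and~\ref{lem:cycles} give
\[
F_V(A_{ij})=(1+t_{ij})(1+t_{ji})=1+t_{ij}+t_{ji}\ .
\]
So $F_V(\gamma_n)$ is a sum over the ways of orienting the edges of the polygon. By Lemma~\ref{lem:cycles}(i), only the two cyclic orientations can contribute, and they give zero by Lemma~\ref{lem:cycles}(ii). Thus $F_V(\gamma_n)=0$.

On the other hand, $\gamma_n$ is an alternating sum of pure braids indexed by the subsets of edges of the polygon. Linking numbers are additive on pure braids, so the value of $\Phi$ on such a braid is the number of oriented cycles through all $n$ vertices which use only edges of the subset. This is $2$ for the whole polygon and $0$ otherwise. Therefore $\Phi(\gamma_n)=2$, and $\gamma_n\notin I_{<n}$ by Proposition~\ref{prop:vanish}. Any finite set of skein relations lies in $I_{<n}$ for $n$ large, so it cannot generate $\ker F_V$.

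\vskip .1cm
(ii) The ideal generated by the relations on $n-1$ strands is contained in $I_{<n}$, so it does not contain $\gamma_n$.
\end{proof}

\begin{rem}
Lemma~\ref{lem:formula} for $n=0$ shows that the link invariant of $V$ is $2^{k(L)}$. So an invariant of tangles may have no finite skein theory although its restriction to links is as simple as possible.
\end{rem}

\subsubsection{Block sums}

The phenomenon is not confined to operators whose square is unipotent. Let $S$ be an invertible solution of the braid relation on $W\otimes W$, with $W$ finite-dimensional, and let $\lambda\in\CC^*$. Let $S_\lambda$ be the operator on $(V\oplus W)^{\otimes2}$ which is $\lambda R$ on $V\otimes V$, is $S$ on $W\otimes W$, and is the ordinary flip on the two mixed summands. It satisfies the braid relation, see \cite{LPW} or \cite[Theorem 3.3]{LP}.

\begin{cor}
Assume that $\lambda^2$ is neither $1$ nor an eigenvalue of $S^2$. For every $n\geq3$, the kernel of the representation of $\CC\cB_n$ defined by $S_\lambda$ is not generated by the kernel for $\CC\cB_{n-1}$.
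\end{cor}

\begin{proof}
Rescaling the generators is an automorphism of $\CC\cB_n$ which preserves $\CC\cB_{n-1}$, so we can work with $S'=\lambda^{-1}S_\lambda$. This operator is $R$ on $V\otimes V$, and $1$ is not an eigenvalue of $S'^2$ on the sum of the three other summands. Choose a polynomial $P$ such that $P(S'^2)$ vanishes on these three summands and $P(x)\equiv x-1$ modulo $(x-1)^2$. We set
\[
\gamma'_n=P(A_{12})P(A_{23})\cdots P(A_{n-1,n})P(A_{1n})\ .
\]
The difference $\gamma'_n-\gamma_n$ lies in the ideal generated by $(\sigma_1^2-1)^2$, which is a relation of $R$ on two strands by Lemma~\ref{lem:cycles}. So $\gamma'_n$ vanishes on $V^{\otimes n}$ and does not belong to $I_{<n}$.

Decompose $(V\oplus W)^{\otimes n}$ into tensor products of copies of $V$ and $W$. Pure braids preserve each summand, and $P(A_{ij})$ vanishes on a summand unless its factors $i$ and $j$ are both $V$. Hence $\gamma'_n$ is a relation of $S'$. Every braid relation of $S'$ is a relation of $R$, so the relations of $S'$ on $n-1$ strands generate an ideal contained in $I_{<n}$. This ideal does not contain $\gamma'_n$.
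\end{proof}

\end{document}
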